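\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newenvironment{Pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\dimv}{\underline\dim}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\CM}{\mathcal{CM}}

\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\into}{\hookrightarrow}

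\title{A Normal Form and Defining Relations for the Composition Monoid of an Acyclic Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine a normal form and defining relations for Reineke's composition monoid of an arbitrary acyclic quiver. Every variety in the monoid has a greatest factorisation into full representation spaces. This factorisation is characterised by strict inequalities for the Euler form, and it gives a canonical resolution of singularities of the variety.

The normal form can be computed in deterministic polynomial time, which solves the word problem. We also show that relations with arbitrarily many factors are needed, answering a question of Reineke in the negative.
\end{abstract}


\section{Introduction}

A word in the vertices of an acyclic quiver $Q$ determines an irreducible variety, consisting of the representations which have a composition series whose factors spell that word. Reineke \cite{Rein2} observed that these varieties form a monoid under taking extensions, the composition monoid $\CM(Q)$. He related it to the quantum group at $q=0$ and to the work of Kac \cite{Kac} and Schofield \cite{Scho} on general representations. The basic problem is to decide when two words give the same variety.

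Reineke proved that $\Rep(\beta)\ast\Rep(\alpha)=\Rep(\alpha+\beta)$ whenever $\ext(\alpha,\beta)=0$, and deduced a partial normal form in terms of Schur roots, without a uniqueness statement. He then asked four questions, for which we follow the account in \cite{Hub}. They concern whether relations of this kind suffice, what the defining relations are, how to complete the partial normal form, and whether it lifts to the composition algebra.

For Dynkin quivers the elements of $\CM(Q)$ are the orbit closures. The monoid is described in \cite{Rein1}, and resolutions of its elements by flag bundles are constructed in \cite{Rein3}. Hubery \cite{Hub} answered the four questions for the Kronecker quiver, and Wolf \cite{Wolf} obtained a normal form for all acyclic extended Dynkin quivers. These results rest on the detailed knowledge of representations available in finite and tame type. For wild quivers, Schofield's theory applies to products of two representation spaces, and filtrations of a general point of $\Rep(\alpha)$ have been studied through characteristic classes by Fei \cite{Fei}. To our knowledge, neither a normal form nor a presentation of $\CM(Q)$ was known in the wild case.

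In this article we obtain both, for every acyclic quiver. Our main result, Theorem \ref{NF}, says that among all factorisations
$$\cE=\Rep(\alpha_r)\ast\cdots\ast\Rep(\alpha_1)$$
of a given $\cE\in\CM(Q)$ there is one for which all the partial sums $\alpha_1+\cdots+\alpha_p$ are simultaneously greatest. It is the only factorisation satisfying a certain stability condition, similar to that of King \cite{King}. A general point of $\cE$ has exactly one filtration of this type, so the corresponding flag bundle is a resolution of singularities of $\cE$.

The second section contains the geometric input. As in \cite{Scho} and \cite{Rein2}, we start from generic smoothness and a tangent space calculation. The new step is to take two filtrations of a general representation, extend both to its iterated self-extensions, and construct a third filtration from the resulting spaces of cocycles. The idea of testing a fixed representation against larger and larger ones goes back to Crawley-Boevey \cite{CB}.

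In the third section we deduce the normal form and the defining relations. We also show that, as $Q$ varies, there is no bound on the number of factors needed in a relation. The fourth section gives a deterministic polynomial time algorithm for the normal form. In the last section we return to Reineke's questions.

\section{Filtrations of Representations}

Throughout, $Q$ is a finite quiver without oriented cycles and $k$ is an algebraically closed field of characteristic zero. The spaces underlying representations, and their subspaces, are finite dimensional and graded by the vertices of $Q$. For two such spaces put
$$C^0(U,V):=\bigoplus_i\mathrm{Hom}(U_i,V_i),\qquad C^1(U,V):=\bigoplus_{a:i\to j}\mathrm{Hom}(U_i,V_j).$$
Thus $C^1(V,V)=\Rep(\dimv V)$, and $\GL(V)$ is the group of units of $C^0(V,V)$. Representations $L$ on $U$ and $M$ on $V$ give a two-term complex $C(U,V)$ with differential
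$$d\phi:=M\phi-\phi L.$$
Its Euler characteristic is the Euler form $\langle\dimv U,\dimv V\rangle$, and for composable maps we have $d(\phi\psi)=(d\phi)\psi+\phi\,d\psi$. We write $h^n$ for $\dim H^n$.

A \emph{filtration} of $V$ is a chain $0=F_0\subset F_1\subset\cdots\subset F_r=V$, in which terms may repeat. We set $F_p=V$ for $p>r$. Its \emph{type} is $\ba=(\alpha_1,\ldots,\alpha_r)$, where $\alpha_p=\dimv F_p/F_{p-1}$, and zeros at the end of a type are ignored. A filtration of a representation is always a filtration by subrepresentations. We write $F\subset K$ if $F_p\subset K_p$ for all $p$. Correspondingly, for two types with the same sum we write $\ba\leq\bb$ if
$$\alpha_1+\cdots+\alpha_p\leq\beta_1+\cdots+\beta_p\quad\textrm{for all }p.$$

For filtrations $F$ of $U$ and $K$ of $V$, let $C(F,K)\subset C(U,V)$ consist of the maps sending $F_p$ into $K_p$ for all $p$. This is a subcomplex when $F$ is a filtration of $L$ and $K$ is a filtration of $M$. By choosing a vector space splitting of $F$ we see that
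\begin{equation}\label{span}
C^n(F,K)=\sum_pC^n(U/F_{p-1},K_p)\qquad(n=0,1)
\end{equation}
and that $C(F,K)$ has Euler characteristic $\sum_p\langle\dimv F_p/F_{p-1},\dimv K_p\rangle$. In particular, if $F\subset K$ are filtrations of $V$ of types $\ba$ and $\bb$, then the Euler characteristic of $C(F,K)/C(F,F)$ is
\begin{equation}\label{theta}
\theta(\ba,\bb):=\sum_p\big\langle\alpha_p,\ (\beta_1+\cdots+\beta_p)-(\alpha_1+\cdots+\alpha_p)\big\rangle.
\end{equation}
We also denote this number by $\theta(F,K)$.

Now fix $V$ and write $C:=C(V,V)$. Let $\Fl(\ba)$ be the projective variety of filtrations of $V$ of type $\ba$, and put
$$Z(\ba):=\{(M,F)\in C^1\times\Fl(\ba):F\textrm{ is a filtration of }M\}.$$
This is a vector bundle over $\Fl(\ba)$. The projection to $C^1$ is proper, so its image $\cE(\ba)$ is closed and irreducible. We write $\Fl_{\ba}(M)$ for the fibre over $M$ and
$$f(\ba):=\dim Z(\ba)-\dim\cE(\ba)$$
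for the dimension of the general fibre.

We shall need the following standard calculation. Let $\fa\subset C$ be the subcomplex of maps preserving one or several given filtrations of $M$, and let $A$ be the group of units of $\fa^0$. The differential of the map $\GL(V)\times^A\fa^1\to C^1$ at $[1,M]$ is induced by $(\phi,x)\mapsto x-d\phi$. Hence
\begin{equation}\label{tangent}
\textrm{its kernel is }H^0(C/\fa)\textrm{ and its cokernel is }H^1(C/\fa).
\end{equation}
For $\fa=C(F,F)$ this map is the projection $Z(\ba)\to C^1$.

Our first lemma produces inclusions between the varieties $\cE(\ba)$.

\begin{Lem}\label{incl}
Let $F\subset K$ be filtrations of $M$ of types $\ba$ and $\bb$. If $C(F,K)/C(F,F)$ has $H^1=0$, then $\cE(\bb)\subset\cE(\ba)$.
\end{Lem}

\begin{Pf}
Consider the morphism
$$C^0(F,K)\times C^1(F,F)\times C^1(K,K)\to C^1(F,K),\qquad(g,L,N)\mapsto Ng-gL.$$
It vanishes at $(1,M,M)$. Its partial differential there with respect to $(g,L)$ is $(\phi,x)\mapsto d\phi-x$, which is surjective by assumption. The zero scheme is therefore smooth over $C^1(K,K)$ at this point. Since smooth morphisms are open, a general $N\in C^1(K,K)$ satisfies $Ng=gL$ for some invertible $g$ and some $L\in C^1(F,F)$, and so lies in $\cE(\ba)$. The lemma follows because $\cE(\ba)$ is closed and $\GL(V)$-stable.
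\end{Pf}

Next we compare two filtrations $F$ and $G$ of the same representation $M$. Put
$$\fp:=C(F,F),\qquad\fq:=C(G,G),\qquad\fa:=\fp\cap\fq.$$
We call $(M,F,G)$ \emph{transverse} if
$$H^1(\fp/\fa)=0,\qquad H^1(\fq/\fa)=0,\qquad H^0\big(C/(\fp+\fq)\big)=0.$$

\begin{Lem}\label{trans}
Suppose that $\cE(\ba)=\cE(\bb)=\cE$. There is a dense open subset $\cE^\circ\subset\cE$ such that the following hold for all $M\in\cE^\circ$.
\begin{enumerate}
\item[1)] $h^0(C/\fp)=f(\ba)$ for every $F\in\Fl_{\ba}(M)$;
\item[2)] $(M,F,G)$ is transverse for a dense set of $(F,G)\in\Fl_{\ba}(M)\times\Fl_{\bb}(M)$.
\end{enumerate}
\end{Lem}

\begin{Pf}
By the Bruhat decomposition, $\GL(V)$ has finitely many orbits $O$ on $\Fl(\ba)\times\Fl(\bb)$. Let $Z_O$ be the variety of triples $(M,F,G)$ such that $(F,G)\in O$ and both $F$ and $G$ are filtrations of $M$. It is a homogeneous vector bundle $\GL(V)\times^A\fa^1$, so it is smooth, and it maps into $\cE$. By generic smoothness \cite[III.10.7]{Hart} there is a smooth dense open subset $\cE^\circ\subset\cE$ over which $Z(\ba)$, $Z(\bb)$ and all the $Z_O$ are smooth, some of the latter being possibly empty. Now 1) follows from \eqref{tangent}.

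Let $M\in\cE^\circ$. The smooth variety $\Fl_{\ba}(M)\times\Fl_{\bb}(M)$ is the union of finitely many smooth locally closed pieces, namely the fibres of the $Z_O$. The interiors of these pieces form a dense subset. Let $(F,G)$ be in the interior of its piece. Comparing tangent spaces by \eqref{tangent}, we find that the natural map
$$H^0(C/\fa)\to H^0(C/\fp)\oplus H^0(C/\fq)$$
is an isomorphism. Moreover $H^1(C/\fa)$, $H^1(C/\fp)$ and $H^1(C/\fq)$ are all the same quotient $C^1/T_M\cE$ of $C^1$. The long exact sequences of
$$0\to\fp/\fa\to C/\fa\to C/\fp\to0$$
and
$$0\to C/\fa\to C/\fp\oplus C/\fq\to C/(\fp+\fq)\to0$$
now give $H^1(\fp/\fa)=0$ and $H^0(C/(\fp+\fq))=0$. By symmetry $H^1(\fq/\fa)=0$.
\end{Pf}

The next proposition is the main step. Its first part will give the relations in the monoid, and its second part the uniqueness of the normal form.

\begin{Prop}\label{key}
Let $(M,F,G)$ be transverse. Then $M$ has a filtration $K\supset F$ such that
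\begin{enumerate}
\item[1)] $\theta(F,K)=h^0(C/\fp)$;
\item[2)] for each $p\geq1$, if $G_{p-1}\subset F_{p-1}$, then $G_p\subset K_p$.
\end{enumerate}
\end{Prop}

\begin{Pf}
Let $\cD$ be the set of all representations $L$ on the spaces $V_L=V^{\oplus n}$, $n\geq1$, which are block upper triangular, with each diagonal block equal to $M$ and all other blocks in $\fa^1$. Such an $L$ has filtrations $F^L:=F^{\oplus n}$ and $G^L:=G^{\oplus n}$. Write $C_L:=C(V_L,V)$ for the complex given by $L$ and $M$, and put
$$\fp_L:=C(F^L,F),\qquad\fq_L:=C(G^L,G),\qquad\fa_L:=\fp_L\cap\fq_L.$$
An element of $C_L$ is a row of $n$ blocks, and the rows whose first $j$ blocks vanish form a subcomplex. Thus $\fp_L/\fa_L$ is an iterated extension of $n$ copies of the complex $\fp/\fa$, and so has $H^1=0$. The same holds for $\fq_L/\fa_L$. That is,
\begin{equation}\label{reduce}
\fp_L^1=\fa_L^1+d\fp_L^0\qquad\textrm{and}\qquad\fq_L^1=\fa_L^1+d\fq_L^0.
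\end{equation}
In particular the space
$$T(L):=\fa_L^1+dC_L^0$$
contains both $\fp_L^1$ and $\fq_L^1$.

For $p\geq1$ we define $K_p$ to be the largest subrepresentation $U\subset M$ such that
\begin{equation}\label{defK}
C^1(V_L/F^L_{p-1},U)\subset T(L)\quad\textrm{for all }L\in\cD.
\end{equation}
This exists since the condition is preserved under sums, and clearly $K_p\subset K_{p+1}$. For $U=F_p$ the left hand side of \eqref{defK} lies in $\fp^1_L$, so $K$ is a filtration containing $F$. If $G_{p-1}\subset F_{p-1}$, then for $U=G_p$ the left hand side lies in $\fq_L^1$. This proves 2). We also note that, by \eqref{span},
\begin{equation}\label{inT}
C^1(F^L,K)\subset T(L)\quad\textrm{for all }L\in\cD.
\end{equation}

Put $\fh:=C(F,K)$. We shall show that $H^0(C/\fh)=0$. So let $\phi\in C^0$ satisfy $d\phi\in\fh^1$, and let $L\in\cD$.

First take $a\in\fa^1_L$ and form
$$W:=\begin{pmatrix}M&a\\0&L\end{pmatrix}\in\cD.$$
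The differential of $C_W$ sends a row $(\phi',\psi)$ to $(d\phi',\,d\psi-\phi'a)$. The row $(d\phi,0)$ lies in $C^1(F^W,K)$, and hence in $T(W)$ by \eqref{inT}. We can therefore write
$$(d\phi,0)=(b,c)+(d\phi',\,d\psi-\phi'a)$$
with $b\in\fa^1$, $c\in\fa_L^1$, $\phi'\in C^0$ and $\psi\in C_L^0$. The second component gives $\phi'a\in T(L)$. The first gives $d(\phi-\phi')\in\fa^1$, so that $\phi-\phi'\in\fp^0+\fq^0$ by transversality. Thus $(\phi-\phi')a\in\fp^1_L+\fq_L^1\subset T(L)$, and we conclude that $\phi a\in T(L)$.

Now take any $e\in\fp^1_L$. By \eqref{reduce} we have $e=a+d\eta$ with $a\in\fa_L^1$ and $\eta\in\fp_L^0$, whence
$$\phi e=\phi a+d(\phi\eta)-(d\phi)\eta.$$
The last term lies in $C^1(F^L,K)$, so all three terms lie in $T(L)$. Hence $\phi\,\fp_L^1\subset T(L)$.

Every element of $C^1(V_L/F_{p-1}^L,\phi(F_p))$ has the form $\phi e$ for some $e$ in $C^1(V_L/F_{p-1}^L,F_p)\subset\fp_L^1$. Therefore $U:=\phi(F_p)+K_p$ satisfies \eqref{defK}. It is a subrepresentation, because $M\phi=\phi M+d\phi$ and $d\phi$ maps $F_p$ into $K_p$. By maximality $\phi(F_p)\subset K_p$ for all $p$, that is, $\phi\in\fh^0$. This proves that $H^0(C/\fh)=0$.

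Finally, consider the long exact sequence of
$$0\to\fh/\fp\to C/\fp\to C/\fh\to0.$$
It shows that $H^0(\fh/\fp)=H^0(C/\fp)$ and that $H^1(\fh/\fp)\to H^1(C/\fp)$ is injective. The latter map is also zero, since $\fh^1\subset T(M)\subset\fp^1+dC^0$ by \eqref{inT}. Thus $H^1(\fh/\fp)=0$, and the Euler characteristic $\theta(F,K)$ of $\fh/\fp$ equals $h^0(C/\fp)$.
\end{Pf}

\section{The Composition Monoid}

Let $\mathcal A\subset\Rep(\alpha)$ and $\mathcal B\subset\Rep(\beta)$ be irreducible closed subvarieties, stable under base change. Following \cite{Rein2}, their product $\mathcal A\ast\mathcal B$ consists of the points of $\Rep(\alpha+\beta)$ which have a subrepresentation in $\mathcal B$ with quotient in $\mathcal A$. This product is associative. The composition monoid $\CM(Q)$ is generated by the simple representations, which we denote by the corresponding vertices.

Order the vertices as $i_1,\ldots,i_m$ so that every arrow goes from an earlier vertex to a later one. For a dimension vector $\alpha$ let $(\alpha)$ be the word $i_1^{\alpha(i_1)}\cdots i_m^{\alpha(i_m)}$. This word represents $\Rep(\alpha)$. Consequently the elements of $\CM(Q)$ are precisely the varieties
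$$\cE(\ba)=\Rep(\alpha_r)\ast\cdots\ast\Rep(\alpha_1).$$
N.B. The subrepresentation is on the right, so the factors are numbered from right to left.

We write $\ba\into\bb$ if every filtration of type $\ba$, of any representation, is contained in a filtration of type $\bb$ of that representation. This implies that $\ba\leq\bb$ and $\cE(\ba)\subset\cE(\bb)$.

Call $(M,F)\in Z(\ba)$ \emph{typical} if the type $\bb$ of every filtration of $M$ containing $F$ satisfies $\ba\into\bb$. There are only finitely many $\bb\geq\ba$. For each of them, the pairs $(M,F)$ admitting a filtration $K\supset F$ of type $\bb$ form a closed set, since $\Fl(\bb)$ is projective. So the typical pairs form a dense open subset of $Z(\ba)$. In the situation of Lemma \ref{trans} we can therefore always find a transverse triple $(M,F,G)$ with $M\in\cE^\circ$ and $(M,F)$ typical.

\begin{Prop}\label{rels}
For every type $\ba$ we have
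$$f(\ba)=\max\{\theta(\ba,\bb):\ba\into\bb\}.$$
For each $\bb$ at which the maximum is attained we have the relation
$$\Rep(\alpha_r)\ast\cdots\ast\Rep(\alpha_1)=\Rep(\beta_r)\ast\cdots\ast\Rep(\beta_1).$$
\end{Prop}

\begin{Pf}
Apply Lemma \ref{trans} with both types equal to $\ba$, and choose a transverse triple $(M,F,G)$ with $M\in\cE^\circ$ and $(M,F)$ typical. Proposition \ref{key} gives a filtration whose type $\bb$ satisfies $\ba\into\bb$ and $\theta(\ba,\bb)=f(\ba)$.

Conversely, let $\ba\into\bb$. Choose a filtration $K\supset F$ of $M$ of type $\bb$ and put $\fh=C(F,K)$. Since $\fh/\fp$ is a subcomplex of $C/\fp$,
$$\theta(\ba,\bb)=h^0(\fh/\fp)-h^1(\fh/\fp)\leq h^0(C/\fp)=f(\ba).$$
Equality forces $H^1(\fh/\fp)=0$, and then $\cE(\bb)\subset\cE(\ba)$ by Lemma \ref{incl}. The other inclusion follows from $\ba\into\bb$.
\end{Pf}

For $r=2$, the condition $\ba\into\bb$ says that every representation of dimension vector $\alpha_2$ has a subrepresentation of dimension vector $\gamma=\beta_1-\alpha_1$. Here $\theta(\ba,\bb)=\langle\alpha_1,\gamma\rangle$ and $f(\ba)=\hom(\alpha_1,\alpha_2)$, so the first assertion is Schofield's formula \cite{Scho}. The relation reads
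$$\Rep(\alpha_2)\ast\Rep(\alpha_1)=\Rep(\alpha_2-\gamma)\ast\Rep(\alpha_1+\gamma)\quad\textrm{if }\langle\alpha_1,\gamma\rangle=\hom(\alpha_1,\alpha_2),$$
and Reineke's relations are the case $\gamma=\alpha_2$.

We call a type $\ba$ \emph{stable} if
$$\theta(\ba,\bb)<0\quad\textrm{for all }\bb\neq\ba\textrm{ with }\ba\into\bb.$$
Since $\theta(\ba,\ba)=0$, a type is unstable exactly when the maximum in Proposition \ref{rels} is attained at some $\bb\neq\ba$.

\begin{Thm}\label{NF}
Every $\cE\in\CM(Q)$ can be written in exactly one way as
$$\cE=\Rep(\alpha_r)\ast\cdots\ast\Rep(\alpha_1)$$
with $\ba$ stable. This type has the following properties.
\begin{enumerate}
\item[1)] If $\cE(\bb)=\cE$, then $\bb\leq\ba$.
\item[2)] A general $M\in\cE$ has exactly one filtration $F$ of type $\ba$. If $\cE(\bb)=\cE$, then for general $M$ every filtration of type $\bb$ is contained in $F$.
\item[3)] The projection $Z(\ba)\to\cE$ is proper and birational, and hence is a resolution of singularities.
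\end{enumerate}
\end{Thm}

\begin{Pf}
If a type representing $\cE$ is unstable, then Proposition \ref{rels} gives a strictly greater type representing $\cE$. Only finitely many types lie above a given one, so $\cE=\cE(\ba)$ for some stable $\ba$. By Proposition \ref{rels} we have $f(\ba)=0$, that is, $\dim Z(\ba)=\dim\cE$.

Suppose that $\cE(\bb)=\cE$, and take $\cE^\circ$ as in Lemma \ref{trans}. The pairs in $Z(\ba)$ which are not typical form a closed subset of dimension less than $\dim\cE$. After removing its image from $\cE^\circ$, we may assume that all pairs over $\cE^\circ$ are typical.

Let $M\in\cE^\circ$, and let $(M,F,G)$ be transverse, with $F$ of type $\ba$ and $G$ of type $\bb$. The filtration $K$ of Proposition \ref{key} satisfies $\theta(F,K)=0$. As $(M,F)$ is typical and $\ba$ is stable, we must have $K=F$. Part 2) of that proposition now says that $G_{p-1}\subset F_{p-1}$ implies $G_p\subset F_p$. Hence $G\subset F$ by induction.

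This proves 1), and with it the uniqueness of the stable type. Moreover, $G\subset F$ is a closed condition which holds on a dense subset of $\Fl_{\ba}(M)\times\Fl_{\bb}(M)$, so it holds everywhere on this variety. Taking $\bb=\ba$ shows that $\Fl_{\ba}(M)$ is a single point, and 2) follows. Finally, 2) implies 3) because $k$ has characteristic zero.
\end{Pf}

We refer to the stable type as the \emph{normal form} of $\cE$. Its entries are non-zero by 1), since deleting a zero which precedes a non-zero entry raises a type.

For example, let $Q$ be $i\to j$ and let $\cE$ be the variety of singular $2\times2$ matrices. Then
$$\cE=\Rep(1,2)\ast\Rep(1,0)=\Rep(0,1)\ast\Rep(2,1).$$
These products give the resolutions by the kernel and by the image, and the second is the normal form.

The last part of the next corollary shows that the normal form is greedy, in the sense familiar from Garside theory \cite{Gars}.

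\begin{Cor}\label{greedy}
Let $\cE$ have normal form $(\alpha_1,\ldots,\alpha_r)$, with $r\geq1$.
\begin{enumerate}
\item[1)] $\codim\cE=-\sum_{p<q}\langle\alpha_p,\alpha_q\rangle$.
\item[2)] $\cE$ is not a product of fewer than $r$ representation spaces.
\item[3)] $\Rep(\gamma)$ is a right divisor of $\cE$ in $\CM(Q)$ if and only if it is a right divisor of $\Rep(\alpha_1)$.
\end{enumerate}
\end{Cor}

\begin{Pf}
We have $\codim\cE=\dim C^1-\dim Z(\ba)$, which is minus the Euler characteristic of $C/\fp$. This gives 1), and 2) follows from Theorem \ref{NF} 1).

Suppose that $\cE=\cE(\bb)$ with $\beta_1=\gamma$. For general $M\in C^1(F,F)$, the representation $F_1$ is a general point of $\Rep(\alpha_1)$, and it has a subrepresentation of dimension vector $\gamma$ by Theorem \ref{NF} 2). Hence $\Rep(\alpha_1)=\Rep(\alpha_1-\gamma)\ast\Rep(\gamma)$. The converse is clear.
\end{Pf}

Call a type $(\alpha_1,\ldots,\alpha_r)$ with non-zero entries \emph{critical} if it is unstable, but $(\alpha_1,\ldots,\alpha_{r-1})$ and $(\alpha_2,\ldots,\alpha_r)$ are both stable.

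\begin{Thm}\label{pres}
For each critical type $\ba$, choose one $\bb\neq\ba$ with $\ba\into\bb$ and $\theta(\ba,\bb)$ maximal. Then the relations
$$(\alpha_r)\cdots(\alpha_1)=(\beta_r)\cdots(\beta_1)$$
are defining relations for $\CM(Q)$.
\end{Thm}

\begin{Pf}
The relations hold by Proposition \ref{rels}. Any word has the form $(\gamma_s)\cdots(\gamma_1)$ for some type with non-zero entries. If this type is unstable, then a shortest unstable run of consecutive entries is critical. Applying the corresponding relation and deleting zeros gives a strictly greater type. After finitely many such steps we reach the word of a stable type. By Theorem \ref{NF}, this depends only on the element of $\CM(Q)$ represented by the original word.
\end{Pf}

For the Kronecker quiver, relations with at most two factors on each side suffice \cite{Hub}. We now show that no such bound holds in general.

For $n\geq2$ let $Q_n$ have vertices $0,1,\ldots,n$ and $z$. Its arrows are those of the two paths
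$$0\to1\to\cdots\to n\qquad\textrm{and}\qquad0\to z\to n,$$
which we call \emph{rim arrows}, together with the \emph{chords} $p\to p+2$ for $0\leq p\leq n-2$.

\begin{Prop}\label{long}
Any set of defining relations for $\CM(Q_n)$, each written in the form $(\alpha_r)\cdots(\alpha_1)=(\beta_s)\cdots(\beta_1)$, contains a relation with more than $n$ factors on one side.
\end{Prop}

\begin{Pf}
The \emph{pattern} of a word on an arrow $i\to j$ is obtained by deleting all letters other than $i$ and $j$. Let $\cW$ be the set of words having pattern $ijij$ on each rim arrow and $iijj$ on each chord. It is not empty, since it contains
$$[0,z,1]\,[0,2]\,[1,3]\cdots[n-2,n]\,[n-1,z,n],$$
where the brackets and commas are inserted for legibility. Every word in $\cW$ begins with $0$ and ends with $n$.

Let $w\in\cW$. A composition series spelling $w$ is the same as a choice of lines $\ell_i\subset V_i=k^2$ such that each rim arrow $i\to j$ maps $\ell_i$ into $\ell_j$. A general representation has such lines: if $x$ and $y$ are the maps along the two paths, take for $\ell_0$ an eigenline of $y^{-1}x$. So $w$ represents $\Rep(2,\ldots,2)$, whose standard word is not in $\cW$.

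We claim that a valid relation applied to a proper subword of $w$ gives another word in $\cW$. Such a relation leaves the first or the last letter untouched. As $Q_n$ is isomorphic to its opposite via $p\mapsto n-p$, we may assume by duality that it is the first. So let $w=0v$, and let $v'$ represent the same variety $\cE$ as $v$. We must show that $v$ and $v'$ have the same patterns.

Now $V_0$ is one dimensional, and $\cE$ consists of the representations admitting lines as above with $\ell_0=V_0$. In particular, the two paths $V_0\to V_n$ are linearly dependent at every point of $\cE$. Choose $M\in\cE$ such that all arrows are injective and no chord $i\to j$ maps $\ell_i$ into $\ell_j$. This $M$ also has a composition series spelling $v'$, given by lines $\ell_i'$ with $\ell'_0=V_0$. By injectivity there are only two possibilities for the pattern of $v'$ on an arrow $i\to j$:
\begin{itemize}
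\item $iijj$ (or $0jj$ if $i=0$), which imposes no condition on the arrow;
\item $ijij$ (or $j0j$ if $i=0$), which requires it to map $\ell'_i$ into $\ell'_j$.
\end{itemize}
If a rim arrow had the first pattern, we could change its matrix arbitrarily without leaving $\cE$, and so make the two paths independent. Hence all rim arrows have the second pattern. It follows that $\ell_i'=\ell_i$ for all $i$, and so all chords have the first pattern. This proves the claim.

Thus a derivation of the equality $w=\Rep(2,\ldots,2)$ must use a relation one of whose sides is a whole word of $\cW$. Write $p'$ and $p''$ for the first and second occurrences of the letter $p$ in such a word. The patterns force the order
$$1',\,0'',\ 2',\,1'',\ \ldots,\ n',\,(n-1)''.$$
In a word $(\alpha)$ the letter $p+1$ never precedes $p$. So each of these $n$ successive pairs is split between different factors, and there are at least $n+1$ factors.
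\end{Pf}

The smallest case has four vertices and five arrows. Listing the vertices as $0,1,z,2$, the relation is
$$\Rep(1,1,1,0)\ast\Rep(1,0,0,1)\ast\Rep(0,1,1,1)=\Rep(2,2,2,2).$$

\section{The Word Problem}

The definition of stability quantifies over all representations. We now show that the normal form can nevertheless be found by a polynomial amount of linear algebra over $\mathbb Q$.

Fix a type $\ba$ whose length and total dimension are at most $l$. We call a quantity \emph{bounded} if it is bounded by a fixed polynomial in $l$ and the number of vertices and arrows of $Q$. Let $F$ be a filtration of $V$ of type $\ba$ by coordinate subspaces, let $\fp=C(F,F)$, and let $P$ be the group of units of $\fp^0$. Put
$$X:=\fp^1\times\fp^1,\qquad A:=C^0/\fp^0,\qquad B:=C^1/\fp^1.$$
Each $x=(L,M)\in X$ gives a map
$$d_x:A\to B,\qquad\phi\mapsto M\phi-\phi L,$$
which depends linearly on $x$.

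If $K\supset F$ is a filtration of $M$, then $d_x$ maps $A_K:=C^0(F,K)/\fp^0$ into $B_K:=C^1(F,K)/\fp^1$. Hence
\begin{equation}\label{bound}
\theta(F,K)=\dim(A_K\cap\ker d_x)-\dim(B_K/d_xA_K)\leq\dim\ker d_x.
\end{equation}
By Proposition \ref{rels}, every $M\in\fp^1$ has a filtration $K\supset F$ with $\theta(F,K)=f(\ba)$. We call such filtrations \emph{optimal}. It follows that $\dim\ker d_x\geq f(\ba)$ for all $x$. Equality holds when $L=M$ is general, by Lemma \ref{trans}, and therefore holds for general $x\in X$.

We shall use two elementary observations.

(a) Suppose that an algebraic group acts on a variety with finitely many orbits. Let $t\mapsto u_t$ be a curve whose derivative at $t=0$ is not tangent to the orbit of $u_0$. Then for general $t$ the orbit of $u_t$ has greater dimension than that of $u_0$. Indeed, almost all the $u_t$ lie in one orbit, which is different from the orbit of $u_0$ and contains it in its closure.

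(b) Let $x_t=x+ty$ be a line in $X$ on which the rank of $d_{x_t}$ is greatest at $t=0$. Choose a maximal invertible submatrix of $d_x$. Let $\Delta(t)$ be the determinant of the corresponding submatrix of $d_{x_t}$, and let $s_t:B\to A$ be its inverse, padded with zeros. Then $d_{x_t}s_td_{x_t}=d_{x_t}$ whenever $\Delta(t)\neq0$, and $\Delta(t)s_t$ is a polynomial in $t$ of bounded degree.

\begin{Lem}\label{alg1}
An integral point $x\in X$ with $\dim\ker d_x=f(\ba)$ can be found in polynomial time.
\end{Lem}

\begin{Pf}
The group $P\times P$ acts on $C^0$ by left and right multiplication. Each orbit contains a tuple of partial permutation matrices, so there are finitely many orbits on $C^0$, and hence on $A$. The tangent space to the orbit $O$ of $\phi\in A$ is $\ft_\phi:=\fp^0\phi+\phi\fp^0$. The group also acts on $X$, by conjugating the two entries separately, and the equation $d_x\phi=0$ is invariant.

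We maintain a pair $(x,\phi)$ with $d_x\phi=0$, starting from $(0,0)$. We stop when
\begin{equation}\label{stop}
\ker d_x\subset\ft_\phi\qquad\textrm{and}\qquad d_y\phi\in d_x(\ft_\phi)\ \textrm{ for all }y\in X.
\end{equation}
Suppose that \eqref{stop} holds. The variety $\{(x',\phi')\in X\times O:d_{x'}\phi'=0\}$ is a vector bundle over $O$, and its tangent space at $(x,\phi)$ is
$$\{(y,\psi)\in X\times\ft_\phi:d_y\phi+d_x\psi=0\}.$$
By \eqref{stop}, the projection to $X$ is smooth at $(x,\phi)$, of relative dimension $\dim\ker d_x$. So $\dim\ker d_{x'}\geq\dim\ker d_x$ for general $x'$, and $x$ is as required.

If \eqref{stop} fails, we increase the pair $(\rank d_x,\dim\ft_\phi)$ lexicographically, as follows. If some vector $\psi$ in a basis of $\ker d_x$ is not in $\ft_\phi$, we replace $\phi$ by $\phi+t\psi$. For general $t$ this increases $\dim\ft_\phi$, by (a).

Otherwise there is a coordinate vector $y\in X$ with $d_y\phi\notin d_x(\ft_\phi)$. Put $x_t=x+ty$. If the general rank of $d_{x_t}$ exceeds that of $d_x$, we pass to $(x_t,0)$. If not, we apply (b) and pass to $(x_t,\phi_t)$, where
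$$\phi_t:=(1-s_td_{x_t})\phi\in\ker d_{x_t}.$$
Here $\phi_0=\phi$, and the derivative $\psi$ of $\phi_t$ at $0$ satisfies $d_y\phi+d_x\psi=0$. So $\psi\notin\ft_\phi$, and (a) applies again.

In each case the unsuitable values of $t$ are among the roots of a non-zero polynomial of bounded degree, formed from $\Delta(t)$ and a minor of the matrix whose rank is to be increased. We therefore find a suitable value by trying a bounded number of positive integers. The number of steps is at most $(\dim A+1)^2$, so the entries of $x$ remain bounded. Each step either resets $\phi$, adds to it a vector of bounded bit size, or multiplies it by a matrix of bounded bit size. Over a common denominator its bit size thus grows by a bounded amount per step.
\end{Pf}

The first half of the next proof uses a generalised inverse to reduce to an invariant subspace problem. We borrow this device from the treatment of Wong sequences in \cite{IKQS}.

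\begin{Lem}\label{alg2}
One can find in polynomial time a type $\bb$ with $\ba\into\bb$ and $\theta(\ba,\bb)=f(\ba)$, such that $\bb\neq\ba$ unless $\ba$ is stable.
\end{Lem}

\begin{Pf}
Let $x=(L,M)$ satisfy $\dim\ker d_x=f(\ba)$, and choose $s:B\to A$ with $d_xsd_x=d_x$ as in (b). By \eqref{bound}, a filtration $K\supset F$ of $M$ is optimal if and only if $\ker d_x\subset A_K$ and $d_xA_K=B_K$. Every optimal filtration therefore satisfies
\begin{equation}\label{wong}
(1-d_xs)B_K=0\qquad\textrm{and}\qquad sB_K\subset A_K.
\end{equation}
The filtrations $K\supset F$ of $M$ satisfying \eqref{wong} are closed under sums, so there is a largest one, $K(x)$. Since it contains an optimal filtration, we have $\ker d_x\subset A_{K(x)}$. Also \eqref{wong} gives $d_xA_{K(x)}=B_{K(x)}$. Thus $K(x)$ is the largest optimal filtration of $M$.

To compute it, we encode $K$ by the subspace
$$S=\bigoplus_{p,i}(K_p/F_p)_i\ \subset\ Y:=\bigoplus_{p,i}(V/F_p)_i.$$
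Evaluating maps on the standard basis of $V$ identifies $A$ and $B$ with direct sums of copies of the summands of $Y$. It identifies $A_K$ and $B_K$ with the corresponding sums of summands of $S$. Hence the conditions on $K$ say that $S$ is killed by the blocks of $1-d_xs$ and is invariant under a bounded list of endomorphisms of $Y$. These are the projections onto the summands, the maps $V/F_p\to V/F_{p+1}$, the arrows of $M$, and the blocks of $s$.

The largest such subspace $S(x)$ is the common kernel of the linear forms
\begin{equation}\label{forms}
\lambda u_1\cdots u_h\qquad(0\leq h\leq\dim Y),
\end{equation}
where $\lambda$ is a row of a block of $1-d_xs$ and the $u_j$ are taken from the list. A basis for their span can be selected from among them in polynomial time, by increasing $h$ and discarding dependent forms at each stage. So we can compute $K:=K(x)$. Let $\bb$ be its type and put $\fk:=C(K,K)$.

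We now test whether
\begin{equation}\label{stop2}
\fp^1=(\fp^1\cap\fk^1)+\{M\phi-\phi M:\phi\in\fp^0\}.
\end{equation}
If so, then the conjugation map $P\times(\fp^1\cap\fk^1)\to\fp^1$ is dominant. Thus a general point of $\fp^1$, and hence every point, has a filtration of type $\bb$ containing $F$. That is, $\ba\into\bb$. If $\ba$ is unstable, then $M$ has an optimal filtration different from $F$, and so $\bb\neq\ba$. In this case we output $\bb$; if $\ba$ is stable, the same output is $\bb=\ba$.

If \eqref{stop2} fails, choose a coordinate vector $m\in\fp^1$ outside the right hand side, and put $x_t=(L,M+tm)$. Since $d_x$ has the greatest possible rank, (b) applies. Wherever $\Delta(t)\neq0$, the subspace $S(x_t)$ is the common kernel of the forms \eqref{forms} built from $x_t$ and $s_t$. So $\dim S(x_t)\leq\dim S(x)$ for general $t$.

Suppose that equality holds. Then near $t=0$ the filtrations $K(x_t)$ form a curve in $\Fl(\bb)$ through $K$. If $\phi\in C^0$ represents its derivative at $0$, then
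$$m+M\phi-\phi M\in\fk^1,$$
since $K(x_t)$ is a filtration of $M+tm$. By the choice of $m$ we cannot have $\phi\in\fp^0$. So the curve is not tangent to the orbit $P\cdot K$, and by (a) the orbit $P\cdot K(x_t)$ has greater dimension for general $t$.

In either case, replacing $x$ by a general $x_t$ increases the pair
$$\big(-\dim S(x),\ \dim P\cdot K(x)\big)$$
lexicographically. This can happen only a bounded number of times. The pair is determined by the numbers $\dim(K_p\cap F_q)_i$, and hence by the ranks of the forms \eqref{forms} on a bounded number of coordinate subspaces of $Y$. After clearing powers of $\Delta(t)$, these forms have bounded degree in $t$. Each rank therefore takes its general value away from the roots of one minor of bounded degree, and again we find a suitable $t$ among a bounded number of positive integers. Starting from the point given by Lemma \ref{alg1}, we reach \eqref{stop2} in polynomial time.
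\end{Pf}

\begin{Thm}\label{word}
There is a deterministic algorithm which, given $Q$ and a word of length $l$ in its vertices, computes the normal form of the corresponding element of $\CM(Q)$ in time polynomial in $l$ and the number of vertices and arrows of $Q$. In particular, the word problem for $\CM(Q)$ is solvable in polynomial time, uniformly in $Q$.
\end{Thm}

\begin{Pf}
Regard the word as a type of length $l$, and apply Lemma \ref{alg2} repeatedly until the type no longer changes. By Proposition \ref{rels} the variety stays the same, and the final type is stable. Each change increases $\sum_{p\leq l}\dim F_p$, so there are at most $l^2$ changes. By Theorem \ref{NF}, two words represent the same element if and only if their normal forms agree.
\end{Pf}

\section{Concluding Remarks}

We now return to the four questions from \cite{Rein2}.

The first has a negative answer. By Proposition \ref{long}, relations of the form $\Rep(\beta)\ast\Rep(\alpha)=\Rep(\alpha+\beta)$ already fail to define the monoid for a quiver with four vertices.

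For the second, Theorem \ref{pres} gives defining relations for every acyclic quiver, and Lemma \ref{alg2} allows one to recognise the critical types and to write down their relations. We do not claim that this presentation is minimal.

The third question concerns Schur roots. Reineke's partial normal form \cite[Theorem 5.8]{Rein2} is a product $\Rep(\gamma_1)\ast\cdots\ast\Rep(\gamma_s)$ in which the $\gamma_j$ are Schur roots and
$$\ext(\gamma_j,\gamma_{j+1})\neq0\quad\textrm{implies}\quad\ext(\gamma_{j+1},\gamma_j)\neq0.$$
Recall from \cite{Kac} that the canonical decomposition of $\alpha$ lists the dimension vectors of the indecomposable summands of a general point of $\Rep(\alpha)$. These are Schur roots, and $\ext$ vanishes between any two members of the list. Clearly $\Rep(\alpha)$ is the product of their representation spaces, taken in any order. Theorem \ref{NF} thus attaches to each element of $\CM(Q)$ a sequence of multisets of Schur roots, and this sequence is a complete invariant.

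\begin{Cor}\label{schur}
Replace each factor of the normal form by its canonical decomposition. The Schur roots within each factor can be ordered so that the result is a partial normal form in the sense of Reineke.
\end{Cor}

\begin{Pf}
Only the junctions between factors need attention. We work from left to right. Let $\gamma$ be the Schur root placed last in the factor $\Rep(\alpha_{p+1})$. Every representation of dimension vector $\alpha_{p+1}$ has a subrepresentation of dimension vector $\gamma$. So moving $\gamma$ from $\alpha_{p+1}$ to $\alpha_p$ gives a type $\bb$ with $\ba\into\bb$, and stability yields $\langle\alpha_p,\gamma\rangle=\theta(\ba,\bb)<0$. Hence $\langle\gamma',\gamma\rangle<0$ for some Schur root $\gamma'$ in the decomposition of $\alpha_p$. Then $\ext(\gamma',\gamma)\neq0$, and we place $\gamma'$ first in the factor $\Rep(\alpha_p)$.
\end{Pf}

The fourth question asks for a lift to the composition algebra or, after twisting, to the positive part of the quantum group. Take $k=\mathbb C$. Given $\cE$ with normal form $\ba$, let $m_\cE$ be the monomial obtained from $(\alpha_r)\cdots(\alpha_1)$ by using divided powers within each factor. In Lusztig's construction \cite{Lus}, this monomial is the class of the direct image of the constant perverse sheaf under $Z(\ba)\to\cE$, and the simple summands of such complexes give the canonical basis. Since our map is birational, the decomposition theorem \cite{BBD} gives
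$$m_\cE=b_\cE+\sum_bc_b\,b,\qquad c_b\in\mathbb N[v,v^{-1}].$$
Here $b_\cE$ is the class of the intersection cohomology complex of $\cE$, and $b$ runs over canonical basis elements whose support is strictly contained in $\cE$. So replacing each $b_\cE$ by $m_\cE$ in the canonical basis gives another basis of the integral form. For Dynkin quivers, monomials with this property were constructed in \cite{Rein3}. In general the $m_\cE$ are only part of a basis, as the Kronecker quiver already shows \cite{Hub}, and we have not determined the relations of the composition algebra at $q=0$ in wild type.

Finally, the absence of oriented cycles was used in Theorems \ref{NF} and \ref{word} only to ensure that each $\Rep(\alpha)$ lies in $\CM(Q)$. Both theorems therefore hold for every finite quiver without loops. Indeed, an element of $\CM(Q)$ consists of nilpotent representations, and hence so does each factor $\Rep(\alpha_p)$ of its normal form. The support of $\alpha_p$ then has no oriented cycles, so this factor again lies in $\CM(Q)$.

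\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{CB} W. Crawley-Boevey, On homomorphisms from a fixed representation to a general representation of a quiver, \textit{Trans. Amer. Math. Soc.} 348 (1996), 1909--1919.

\bibitem{Gars} P. Dehornoy, F. Digne, E. Godelle, D. Krammer and J. Michel, \textit{Foundations of Garside Theory}, European Mathematical Society, 2015.

\bibitem{Fei} J. Fei, Flag varieties of general quiver representations: characteristic classes and semi-invariants, arXiv:2607.12458.

\bibitem{Hart} R. Hartshorne, \textit{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Hub} A. Hubery, The composition monoid and the composition algebra at $q=0$ of the Kronecker quiver, arXiv:math/0309476.

\bibitem{IKQS} G. Ivanyos, M. Karpinski, Y. Qiao and M. Santha, Generalized Wong sequences and their applications to Edmonds' problems, \textit{J. Comput. System Sci.} 81 (2015), 1373--1386.

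\bibitem{Kac} V. G. Kac, Infinite root systems, representations of graphs and invariant theory II, \textit{J. Algebra} 78 (1982), 141--162.

\bibitem{King} A. D. King, Moduli of representations of finite-dimensional algebras, \textit{Quart. J. Math. Oxford} 45 (1994), 515--530.

\bibitem{Lus} G. Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, \textit{J. Amer. Math. Soc.} 4 (1991), 365--421.

\bibitem{Rein1} M. Reineke, Generic extensions and multiplicative bases of quantum groups at $q=0$, \textit{Represent. Theory} 5 (2001), 147--163.

\bibitem{Rein2} M. Reineke, The monoid of families of quiver representations, \textit{Proc. London Math. Soc.} 84 (2002), 663--685; arXiv:math/0105121.

\bibitem{Rein3} M. Reineke, Quivers, desingularizations and canonical bases, arXiv:math/0104284.

\bibitem{Scho} A. Schofield, General representations of quivers, \textit{Proc. London Math. Soc.} 65 (1992), 46--64.

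\bibitem{Wolf} S. Wolf, \textit{The Hall Algebra and the Composition Monoid}, Dissertation, Universit\"at Paderborn, 2009; arXiv:0907.1106.

\end{thebibliography}

\end{document}
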